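\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\PCR}{\widetilde{\mathsf{P}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\bL}{\bm{\Lambda}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bphi}{\bm{\phi}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf A Short Proof of the Asymptotic Properties of Multi-Treatment
Covariate Adaptive Randomization Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
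A covariate adaptive randomization (CAR) procedure assigns the units of a trial
so as to balance a chosen vector of covariate features. For any number of
treatments, and for discrete, continuous or mixed features, Zhang (2023) proved
that the imbalance of the features is bounded in probability and that the
imbalance of any other square integrable covariate is asymptotically normal,
with zero limiting variance exactly when that covariate is a linear function of
the features. We give a short proof of these results under the same assumptions.
The case of zero variance is settled by applying the classical central limit
theorem under complete randomization. The moment bounds all come from one
comparison with a single-server queue. This comparison also gives a stronger
result: if the features have a finite moment of order $\gamma\ge2$, their
imbalance has bounded moments of order $\gamma-1$, with no irreducibility
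condition. No theorem on the stability of Markov chains is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}

A comparison of treatments is more convincing when the treatment groups have
similar prognostic covariates. Covariate adaptive randomization (CAR) pursues
this aim by tilting each assignment toward the treatment that would leave the
smallest imbalance. The idea goes back to the biased coin of \cite{Efron1971}
and the marginal procedure of \cite{Pocock1975}. For discrete covariates, a
theory based on Markov chains was developed by \cite{Hu2012} and
\cite{HuZhang2020}, among others. For two treatments, \cite{Ma2024} introduced
procedures that balance an arbitrary feature vector $\bphi(\bm X)$ of the
covariates $\bm X$.

Inference after such a design requires the size of the imbalance both for the
features and for a covariate $Z$ that the design does not use. \cite{Zhang2023}
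determined both, for any number of treatments and for features having discrete
as well as continuous coordinates. The imbalance of the features is $O_P(1)$
(Theorem 4.1 there) and forms a positive Harris recurrent Markov chain
(Theorem 4.2). The main theorem (Theorem 4.3) gives a central limit theorem and
an iterated logarithm bound for the imbalance of $Z$, and shows that the
limiting variance is zero if and only if $Z$ is a linear function of
$\bphi(\bm X)$. The proofs are long. They use the moment theorem of
\cite{Pemantle1999}, an everywhere positive continuous density below the
resolvent of the chain, and results from Chapters 11, 14 and 17 of
\cite{Meyn2009}. The case of zero variance, singled out there as the hardest
step, is treated by constructing and solving a functional equation.

Parts of this theory have recently been approached in other ways. For two
treatments and sub-exponential features, \cite{Fang2026} obtain the rate
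$O_P(1)$ without Markov chain theory. For marginal procedures with finitely many
strata, \citet[Proposition 2]{Zhai2026} find the directions of zero variance by
cutting the trial at its returns to exact balance. The first result does not
cover features with only finitely many moments, and the second method is not
available for continuous features, whose imbalance need never return to zero.

This paper gives a short and complete proof of all three theorems of
\cite{Zhang2023}. Its central observation concerns the case of zero variance. In
that case the imbalance of $Z$ is bounded by a constant plus a multiple of the
imbalance of the features. The bound holds along almost every path, and so it
holds under complete randomization too. There both imbalances are sums of
i.i.d.\ vectors, and their Gaussian limit can satisfy such a bound only if $Z$
is linear in the features.

Section \ref{sec:multi} describes the procedure, states the theorems, and
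compares our argument with the original one. The proofs are in Appendix
\ref{sec:proofs}.

\section{CAR Procedure for Multi-Treatments}\label{sec:multi}

\subsection{Framework}

There are $T\ge2$ treatments. Unit $i$ has covariates $\bm X_i$ and features
$\bphi_i=\bphi(\bm X_i)\in\R^q$. It may carry further variables $Z_i\in\R$ and
$\bm W_i\in\R^T$, which the design does not use. Its assignment $\bm T_i$ equals
the $t$-th unit vector $\bm e_t$ of $\R^T$ if it receives treatment $t$. Vectors
are rows, $\bm 1=(1,\ldots,1)$, $\bm x^{\otimes2}=\bm x'\bm x$, and
$\bm v\odot\bm x=(v^{(1)}\bm x,\ldots,v^{(T)}\bm x)$. The imbalance of the
features after $n$ units is
$$
\bL_n=(\bL_n^{(1)},\ldots,\bL_n^{(T)})
=\sum_{i=1}^n(\bm T_i-\bm 1/T)\odot\bphi_i .
$$
Since $\sum_t\bL_{n-1}^{(t)}=\bm 0$, giving treatment $t$ to unit $n$ would
produce
\begin{equation}\label{eq:square}
\|\bL_n\|^2=\|\bL_{n-1}\|^2+2\langle\bL_{n-1}^{(t)},\bphi_n\rangle
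+(1-1/T)\|\bphi_n\|^2 .
\end{equation}
The middle term is the deviation of this potential imbalance from its average
over $t$. The procedure assigns the first unit uniformly at random. For $n\ge2$
it uses the probabilities
\begin{equation}\label{eq:allocation}
\Prob(\bm T_n=\bm e_t\mid\F_{n-1},\bm X_n,Z_n,\bm W_n)
=\ell_t\big(2\langle\bL_{n-1}^{(1)},\bphi_n\rangle,\ldots,
2\langle\bL_{n-1}^{(T)},\bphi_n\rangle\big).
\end{equation}
Here $\F_n$ is the history of the first $n$ units, and
$\bm\ell=(\ell_1,\ldots,\ell_T)$ is a Borel map from $\R^T$ to the probability
vectors.

Put $\bm v_t=\bm e_t-\bm 1/T$, and let $\mathscr S$ be the support of $\bphi_1$.
The state space of $\bL_n$ is the closure $G$ of the set of finite sums of
vectors $\bm v_t\odot\bm x$ with $1\le t\le T$ and $\bm x\in\mathscr S$. It is
an additive group, because $-\bm v_t=\sum_{s\ne t}\bm v_s$.

\subsection{Theoretical Properties}

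The assumptions are those of \cite{Zhang2023}.

\begin{assumption}\label{asm:iid}
The vectors $(\bm X_i,Z_i,\bm W_i)$ are copies of one vector $(\bm X,Z,\bm W)$,
each independent of the history that precedes it.
\end{assumption}

\begin{assumption}\label{asm:moment}
$\Ex\|\bphi(\bm X)\|^\gamma<\infty$ for some $\gamma\ge2$.
\end{assumption}

\begin{assumption}\label{asm:recurrent}
The features split as $\bphi=(\bphi^{(1)},\bphi^{(2)})\in\R^{q_1}\times
\R^{q-q_1}$, where either part may be absent, in such a way that:
\begin{itemize}
\item[(i)] the discrete part $\bphi^{(1)}$ takes values in an additive group
$\mathscr X$ that meets every bounded set in finitely many points;
\item[(ii)] for some $n_0\ge1$, $\bm y_0\in\mathscr X$, $c_\nu>0$ and
probability density $\nu$, and all Borel sets $A$,
$$
\Prob\Big(\sum_{i=1}^{n_0}\bphi_i^{(1)}=\bm y_0,\
\sum_{i=1}^{n_0}\bphi_i^{(2)}\in A\Big)\ge c_\nu\int_A\nu(\bm x)\,d\bm x .
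$$
\end{itemize}
\end{assumption}

Lebesgue measure on a space of dimension zero means the unit mass, so (ii) is
automatic for purely discrete features.

\begin{assumption}\label{asm:allocation}
There are constants $\delta_0,b_0,\rho>0$ such that, for all $\bm x\in\R^T$:
\begin{itemize}
\item[A1)] $x_t>x_s$ implies $\ell_t(\bm x)\le\ell_s(\bm x)$;
\item[A2)] $\max_tx_t-\min_tx_t\ge b_0$ implies
$\max_t\ell_t(\bm x)-\min_t\ell_t(\bm x)\ge\delta_0$;
\item[A3)] $\ell_t(\bm x)\ge\rho$ for every $t$;
\item[A4)] $\bm\ell(\Pi\bm x)=\Pi\bm\ell(\bm x)$ for every permutation $\Pi$ of
the $T$ coordinates.
\end{itemize}
\end{assumption}

The first two theorems concern the features.

\begin{theorem}\label{thm:bounded}
Under Assumptions \ref{asm:iid}, \ref{asm:moment} and A1)--A2), the sequence
$\{\|\bL_n\|^{\gamma-1}\}$ is uniformly integrable. In particular,
$\Ex\|\bL_n\|^r=O(1)$ for $0<r\le\gamma-1$. Moreover,
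$\|\bL_n\|=o(n^{1/\gamma+\epsilon})$ a.s.\ for every $\epsilon>0$.
\end{theorem}

\begin{theorem}\label{thm:recurrent}
Under Assumptions \ref{asm:iid}--\ref{asm:recurrent} and A1)--A3), the Markov
chain $\{\bL_n\}$ is positive Harris recurrent on $G$. Its invariant probability
$\pi$ is unique and has a finite moment of order $\gamma-1$.
\end{theorem}

The main theorem concerns the imbalance of $Z$, that is,
$$
\bm S_n=\bm S_n(Z)=\sum_{i=1}^n(T\bm T_i-\bm 1)Z_i\in\R^T .
$$

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{asm:iid}--\ref{asm:allocation} hold with $\gamma\ge3$, and
let $\Ex Z^2<\infty$, $\Ex\|\bm W\|^2<\infty$ and $\Ex\bm W=\bm 0$. There is a
constant $\vec\sigma_Z\ge0$ with the following properties.
\begin{itemize}
\item[(i)] The vector $n^{-1/2}\big(\bm S_n,\sum_{i=1}^n\bm W_i\big)$ converges
in distribution to $N(\bm 0,\bm\Sigma)$, and its matrix of second moments
converges to $\bm\Sigma$, where
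\begin{equation}\label{eq:Sigma}
\bm\Sigma=\begin{pmatrix}\vec\sigma_Z^2\,(T\bm I-\bm 1'\bm 1)&\bm 0\\
\bm 0&\Var(\bm W)\end{pmatrix}.
\end{equation}
\item[(ii)] With $m(\bm X)=\Ex[Z\mid\bm X]$, we have
$\vec\sigma_Z^2=\Ex(Z-m(\bm X))^2+\vec\sigma_{m(\bm X)}^2$.
\item[(iii)] $\bm S_n+\sum_{i=1}^n\bm W_i=O(\sqrt{n\log\log n})$ a.s.
\item[(iv)] $\vec\sigma_Z=0$ if and only if there is an $\bm x_0\in\R^q$ with
$Z=\langle\bm x_0,\bphi(\bm X)\rangle$ a.s.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:clt} is Theorem 4.3 of \cite{Zhang2023}, whose first part is
the case in which $Z$ is a function of $\bm X$. Theorems \ref{thm:bounded} and
\ref{thm:recurrent} contain Theorems 4.1 and 4.2 of that paper. There the moment
of order $\gamma-1$ is bounded under Assumption \ref{asm:recurrent} and A3);
without them, the bound is proved for $\gamma>2$ and $r<\gamma-1$. The
two-treatment procedure of that paper, with allocation function $\ell$, is the
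case $T=2$, $\ell_1(\bm x)=\ell(2x_1-2x_2)$.
\end{remark}

We keep the outline of \cite{Ma2024} and \cite{Zhang2023}: a drift inequality, a
comparison with complete randomization, and a martingale obtained from the
Poisson equation. From \cite{Zhang2023} we also take the pairing of treatments
in Lemma \ref{lem:drift}, the smoothing by convolution in Lemma \ref{lem:minor},
the use of symmetry to identify $\bm\Sigma$, and the passage to complete
randomization that begins the proof of (iv). All of these are proved below. The
argument is simpler in four places.
\begin{itemize}
\item[(1)] Part (iv) follows from the central limit theorem for i.i.d.\ vectors.
This replaces the construction of a continuous version of the Poisson solution,
the proof that it is additive, and its extension to a linear functional.
\item[(2)] As a result, no positive continuous density on the whole state space
is needed. A lower bound on one small ball is enough. The invariant measure, its
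ergodicity and the Poisson solution then come from a single series of kernels.
That construction is classical; see \cite{Nummelin1984} and \cite{Glynn1996}.
\item[(3)] The drift is computed for $\|\bL_n\|$ only. One comparison with the
waiting times of a queue then replaces both the theorem of \cite{Pemantle1999}
and the moment theory for Harris chains. The recursion for waiting times is due
to \cite{Lindley1952} and their moment bound to \cite{Kiefer1956}. Comparison
through increasing convex functions is a standard method for queues
\citep{Stoyan1983}.
\item[(4)] The same comparison gives uniform integrability, which yields at once
the hypothesis of the martingale central limit theorem and the convergence of
second moments. Part (iii) is reduced to the stationary law of the iterated
logarithm, so there are no truncation conditions to verify.
\end{itemize}
We have not seen the arguments in (1) and (3) used for these procedures before.

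\appendix

\section{Proofs of Main Results}\label{sec:proofs}

Write $\xi_i=\|\bphi_i\|$, so that $\|\bL_i-\bL_{i-1}\|\le\xi_i$. The letter $C$
denotes a finite constant that may change from line to line. Let $\Prob_{\bl}$ be
the law of the process that starts at $\bL_0=\bl\in G$ and follows
\eqref{eq:allocation} for all $n\ge1$, and let $P$ be the transition kernel of
$\{\bL_n\}$. Let $\PCR_{\bl}$ be the corresponding law under complete
randomization, $\ell_t\equiv1/T$, for which $\{\bL_n\}$ is a random walk. Under
A3), each assignment has at least $T\rho$ times the conditional probability that
it has under complete randomization. Hence
\begin{equation}\label{eq:CR}
\Prob_{\bl}(A)\ge(T\rho)^n\,\PCR_{\bl}(A),\qquad A\in\F_n .
\end{equation}

Besides Birkhoff's ergodic theorem, L\'evy's zero-one law and the central limit
theorem for i.i.d.\ vectors, we quote two standard facts about square integrable
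martingale differences $\{d_i\}$.
\begin{itemize}
\item[(M1)] If $\Ex\max_{i\le n}d_i^2=o(n)$ and $n^{-1}\sum_{i\le n}d_i^2$ tends
in probability to a constant $\sigma^2$, then $n^{-1/2}\sum_{i\le n}d_i$ tends
in distribution to $N(0,\sigma^2)$ \citep[Theorem 3.2]{Hall1980}.
\item[(M2)] If $\{d_i\}$ is stationary and ergodic, then
$\sum_{i\le n}d_i=O(\sqrt{n\log\log n})$ a.s.\ \citep{Stout1970}.
\end{itemize}

\subsection{Proofs of the Properties of the Feature Imbalance}

We begin with the drift.

\begin{lemma}\label{lem:drift}
Under the conditions of Theorem \ref{thm:bounded}, there are $c,J>0$ such that
$$
\Ex_{\bl}\|\bL_1\|\le\max(\|\bl\|,J)-c,\qquad\bl\in G .
$$
For $\bl=\bm 0$ this holds however the first unit is assigned.
\end{lemma}

\begin{proof}
Put $a_t=\langle\bl^{(t)},\bphi_1\rangle$, $p_t=\ell_t(2a_1,\ldots,2a_T)$ and
$\Delta(\bl)=\max_ta_t-\min_ta_t$. Since $\sum_ta_t=0$,
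$$
T\sum_tp_ta_t=\sum_{s<t}(p_s-p_t)(a_s-a_t)\le-\delta_0\big(\Delta(\bl)-b_0\big).
$$
Indeed, by A1) no term of the middle sum is positive, which settles the case
$\Delta(\bl)\le b_0$. Also by A1), the largest $p_t$ occurs at an index
minimizing $a_t$, and the smallest at an index maximizing $a_t$. If
$\Delta(\bl)>b_0$, the term of this pair is at most $-\delta_0\Delta(\bl)$ by
A2).

The map $\bl\mapsto\Ex\Delta(\bl)$ is a seminorm on the linear span of $G$. If
it vanishes at $\bl$, then all $a_t$ are zero a.s. Each $\bl^{(t)}$ is then
orthogonal to $\mathscr S$ and lies in its span, so $\bl=\bm 0$. The seminorm is
therefore a norm, and is equivalent to $\|\cdot\|$. By \eqref{eq:square}, there
is a $c>0$ with
$$
(\Ex_{\bl}\|\bL_1\|)^2\le\Ex_{\bl}\|\bL_1\|^2\le\|\bl\|^2-4c\|\bl\|+C .
$$
For large $\|\bl\|$ the right side is at most $(\|\bl\|-c)^2$. For the remaining
$\bl$ we have $\Ex_{\bl}\|\bL_1\|\le\|\bl\|+\Ex\xi_1\le J-c$, if $J$ is large
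enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Put $Y_n=\|\bL_n\|-J$. Then $Y_0^+=0$, $|Y_{n+1}-Y_n|\le\xi_{n+1}$ and, by Lemma
\ref{lem:drift}, $\Ex[Y_{n+1}\mid\F_n]\le Y_n^+-c$. Let
$\zeta,\zeta_1,\zeta_2,\ldots$ be i.i.d.\ with the law of $\pm(\xi_1+\xi_2)-c$,
where the sign is fair and independent of $(\xi_1,\xi_2)$. Define the waiting
times
$$
Q_0=0,\qquad Q_n=(Q_{n-1}+\zeta_n)^+ .
$$

{\sl Step 1. Comparison with $Q_n$.} Let $f:[0,\infty)\to[0,\infty)$ be
nondecreasing and convex, with $f(y)\le C(1+y^\gamma)$. The function
$Lf(y)=\Ex f((y+\zeta)^+)$ has the same properties, and $F(y)=f(y^+)$ is
nondecreasing and convex on $\R$. Condition on $\F_n$, put $y=Y_n^+-c$, and let
$(Y,\xi)$ and $(Y',\xi')$ be independent copies of $(Y_{n+1},\xi_{n+1})$. Since
$\Ex Y'\le y$, Jensen's inequality and the symmetry of $Y-Y'$ give
\begin{align*}
\Ex F(Y)\le\Ex F(y+Y-Y')
&=\tfrac12\Ex\big[F(y+|Y-Y'|)+F(y-|Y-Y'|)\big]\\
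&\le\tfrac12\Ex\big[F(y+\xi+\xi')+F(y-\xi-\xi')\big]=Lf(Y_n^+).
\end{align*}
The second inequality holds because $|Y-Y'|\le\xi+\xi'$ and $F(y+a)+F(y-a)$ is
nondecreasing in $a\ge0$. Thus $\Ex[f(Y_{n+1}^+)\mid\F_n]\le Lf(Y_n^+)$, and
iteration gives
\begin{equation}\label{eq:compare}
\Ex f(Y_n^+)\le L^nf(0)=\Ex f(Q_n).
\end{equation}

{\sl Step 2. Moments.} We have $Q_n=\max_{0\le k\le n}\sum_{k<i\le n}\zeta_i$.
So $Q_n$ has the law of $\max_{0\le k\le n}\sum_{i\le k}\zeta_i$, which
increases to a limit $Q_\infty$. Since $\Ex\zeta=-c$ and
$\Ex|\zeta|^\gamma<\infty$, Taylor's formula gives, for $y\ge0$,
$$
\Ex|y+\zeta|^\gamma\le y^\gamma-\gamma cy^{\gamma-1}+C(y^{\gamma-2}+1)
\le y^\gamma-cy^{\gamma-1}+C .
$$
Put $y=Q_k$, take expectations and sum over $k<n$. This gives
$\sum_{k<n}\Ex Q_k^{\gamma-1}\le Cn$. The terms increase to
$\Ex Q_\infty^{\gamma-1}$, which is therefore finite. Now \eqref{eq:compare}
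with $f(y)=(y^{\gamma-1}-a)^+$ yields
$$
\sup_n\Ex\big((Y_n^+)^{\gamma-1}-a\big)^+
\le\Ex\big(Q_\infty^{\gamma-1}-a\big)^+\to0\quad\text{as }a\to\infty .
$$
As $\|\bL_n\|\le J+Y_n^+$, the uniform integrability follows.

{\sl Step 3. Almost sure rate.} By the mean value theorem and the independence
of $\xi_k$ and $\bL_{k-1}$,
$$
\Ex\max_{k\le n}\|\bL_k\|^\gamma
\le\gamma\sum_{k=1}^n\Ex\big[\xi_k(\|\bL_{k-1}\|+\xi_k)^{\gamma-1}\big]\le Cn .
$$
So $\max_{k\le n}\|\bL_k\|$ exceeds $n^{1/\gamma+\epsilon/2}$ with probability
at most $Cn^{-\gamma\epsilon/2}$. The Borel--Cantelli lemma along $n=2^j$
finishes the proof.
\end{proof}

The next two lemmas prepare the proof of recurrence. Both assume the conditions
of Theorem \ref{thm:recurrent}. Let $B$ be the compact set
$\{\bl\in G:\|\bl\|\le J\}$.

\begin{lemma}\label{lem:minor}
There are an integer $N$, an $\epsilon>0$ and a probability $\mu$ on $G$ with
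bounded support such that $\sum_{n=0}^NP^n(\bl,\cdot)\ge\epsilon\mu$ for all
$\bl\in B$.
\end{lemma}

\begin{proof}
By \eqref{eq:CR}, it is enough to treat complete randomization. Let $G_0$ be the
linear space of those $\bl\in(\R^q)^T$ that satisfy $\sum_t\bl^{(t)}=\bm 0$ and
have all discrete coordinates equal to zero. Write $\Leb$ for its Lebesgue
measure and $U_r$ for its open ball of radius $r$ about $\bm 0$.

We first start near the origin. The convolution $(\nu\wedge1)*(\nu\wedge1)$ is
continuous and not identically zero. Hence the law of a sum of $2n_0$ features
dominates a positive multiple of Lebesgue measure on $\{2\bm y_0\}\times O$, for
some open ball $O$. Put $n_1=2n_0T$. With probability $T^{-n_1}$, the first
$2n_0$ units receive treatment $1$, the next $2n_0$ receive treatment $2$, and
so on. Then $\bL_{n_1}-\bL_0$ is obtained from $T$ independent sums of this kind
by subtracting their average. On $(\{2\bm y_0\}\times O)^T$, this operation
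cancels the discrete coordinates and projects the continuous ones orthogonally
onto $G_0$, sending the center of $O^T$ to $\bm 0$. By Fubini's theorem, there
are $r,c_1>0$ with
\begin{equation}\label{eq:ball}
\PCR_{\bm 0}(\bL_{n_1}\in A)\ge c_1\Leb(A\cap U_{3r})
\quad\text{for all Borel sets }A .
\end{equation}
In particular, the closed group $G$ contains $U_{3r}$, and hence all of $G_0$.
Let $\mu$ be the uniform distribution on $U_r$. For $\bl\in G$, the discrete
part of each $T\bl^{(t)}$ lies in $\mathscr X$. We may thus take $r$ so small
that every $\bl\in G$ with $\|\bl\|<2r$ belongs to $G_0$. For these $\bl$ we
have $U_r-\bl\subset U_{3r}$. Translating \eqref{eq:ball} gives a $c_2>0$ with
\begin{equation}\label{eq:small}
\PCR_{\bl}(\bL_{n_1}\in\cdot\,)\ge c_2\mu,\qquad\bl\in G,\ \|\bl\|<2r .
\end{equation}

Now take any $\bl\in G$. Since $-\bl\in G$, the definition of $G$ gives a $k$
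with $p=\PCR_{\bl}(\|\bL_k\|<r)>0$. From every point of $G$ within distance $r$
of $\bl$, the walk has $\|\bL_k\|<2r$ with probability at least $p$. By
\eqref{eq:small}, its law at time $k+n_1$ dominates $pc_2\mu$. Finitely many
such neighborhoods cover $B$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:kernel}
{\rm(a)} The kernel $P$ has an invariant probability $\pi$.
{\rm(b)} Every bounded Borel function $w$ on $G$ with $Pw=w$ is constant.
{\rm(c)} For every bounded Borel function $g$ with $\pi(g)=0$ there is a Borel
function $h$, depending linearly on $g$, such that $h-Ph=g$ and
$|h(\bl)|\le C(1+\|\bl\|)$ on $G$.
\end{lemma}

\begin{proof}
Let $V(\bl)=\|\bl\|$ and $K=\sum_{n\ge0}2^{-n-1}P^n$. Since
$P^nV\le V+n\Ex\xi_1$, the Markov kernel $K$ preserves the class of functions of
at most linear growth. It satisfies
\begin{equation}\label{eq:resolvent}
KP=PK=2K-I .
\end{equation}
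Lemma \ref{lem:drift} gives $PV-V\le-c+J1_B$. Applying $K$, we get
$KV-V\le-c+JK1_B$. Next, \eqref{eq:resolvent} implies $KP^n\le2^nK$. Applying
$K$ to the inequality $\sum_{n\le N}P^n(\bl,\cdot)\ge\epsilon1_B(\bl)\mu$ of
Lemma \ref{lem:minor} therefore shows that
$$
R(\bl,\cdot)=K(\bl,\cdot)-\kappa(\bl)\mu,
\qquad\text{where }\kappa=\delta K1_B,\quad\delta=2^{-N-1}\epsilon,
$$
is a nonnegative kernel. The function $V_1=V+J/\delta$ satisfies
$RV_1\le KV_1-\kappa J/\delta\le V_1-c$. By iteration, the kernel
$H=\sum_{k\ge0}R^k$ satisfies
\begin{equation}\label{eq:green}
H1\le V_1/c .
\end{equation}

(a) The measure $\pi_0=\mu H$ is nonzero, and finite by \eqref{eq:green}. From
$\pi_0R=\pi_0-\mu$ we get $\pi_0K=\pi_0+(\pi_0(\kappa)-1)\mu$. Comparing total
masses gives $\pi_0(\kappa)=1$, so $\pi_0K=\pi_0$. By \eqref{eq:resolvent},
$\pi_0P=\pi_0$. Take $\pi=\pi_0/\pi_0(G)$.

(b) Subtract a constant so that $\mu(w)=0$. Then $Rw=Kw=w$. Hence
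$|w|\le(\sup|w|)R^k1$, which tends to zero by \eqref{eq:green}.

(c) The function $u=Hg$ has at most linear growth by \eqref{eq:green}, and
$\mu(u)=\pi_0(g)=0$. So $u-Ku=u-Ru=g$. By \eqref{eq:resolvent}, $h=Ku$ satisfies
$h-Ph=u-Ku=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recurrent}]
Put $\omega_i=(\bL_{i-1},\bm T_i,\bm X_i,Z_i,\bm W_i)$, and let $A$ be a
shift-invariant event of the sequence $\{\omega_i\}$. The function
$w(\bl)=\Prob_{\bl}(A)$ satisfies $\Prob_{\bl}(A\mid\F_n)=w(\bL_n)$. Hence
$Pw=w$, and $w$ is constant by Lemma \ref{lem:kernel}(b). By L\'evy's zero-one
law the constant is $0$ or $1$. Thus
\begin{equation}\label{eq:zeroone}
\text{a shift-invariant event has the same probability, $0$ or $1$, under all
initial laws.}
\end{equation}
In particular, $\{\omega_i\}$ is stationary and ergodic under
$\Prob_\pi=\int\Prob_{\bl}\,\pi(d\bl)$. If $\Ex_\pi|f(\omega_1)|<\infty$, then
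Birkhoff's theorem and \eqref{eq:zeroone} give
\begin{equation}\label{eq:LLN}
\frac1n\sum_{i=1}^nf(\omega_i)\to\Ex_\pi f(\omega_1)
\quad\text{a.s.\ under every initial law.}
\end{equation}
So from every starting point, the chain a.s.\ visits each set of positive
$\pi$-measure infinitely often. This is positive Harris recurrence. Taking
expectations in \eqref{eq:LLN}, for bounded $f$, shows that any invariant
probability equals $\pi$. In the same way, the chain started from the value of
$\bL_1$ in the trial gives
$\int\min(\|\bl\|^{\gamma-1},a)\,\pi(d\bl)\le\sup_n\Ex\|\bL_n\|^{\gamma-1}$ for
all $a$. The right side is finite by Theorem \ref{thm:bounded}.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By A4), $\bm\ell(\bm 0)=\bm 1/T$, so the trial has law $\Prob_{\bm 0}$. Let a
permutation $\Pi$ act on $G$ by permuting the $T$ components. By A4), relabeling
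the treatments by $\Pi$ carries $\Prob_{\bl}$ to $\Prob_{\Pi\bl}$. Since $\pi$
is unique, relabeling preserves $\pi$ and $\Prob_\pi$.

{\sl Step 1. A martingale and its covariance.} The function
$$
\bm g(\bl)=\Ex_{\bl}[(T\bm T_1-\bm 1)Z_1]=\Ex_{\bl}[(T\bm T_1-\bm 1)m(\bm X_1)]
$$
is bounded, its coordinates sum to zero, and $\bm g(\Pi\bl)=\Pi\bm g(\bl)$. The
coordinates of $\pi(\bm g)$ are thus equal, and so are all zero. Lemma
\ref{lem:kernel}(c) gives a function $\bm h:G\to\R^T$, whose coordinates sum to
zero, with
\begin{equation}\label{eq:poisson}
\bm h-P\bm h=\bm g,\qquad\|\bm h(\bl)\|\le C(1+\|\bl\|).
\end{equation}
Replacing $\bm h(\bl)$ by the average of $\Pi^{-1}\bm h(\Pi\bl)$ over all $\Pi$,
we may assume that $\bm h(\Pi\bl)=\Pi\bm h(\bl)$. Note that $\bm h$ depends on
$Z$ only through $m$. By \eqref{eq:poisson}, the vectors
$$
\bm D_i=(T\bm T_i-\bm 1)Z_i+\bm h(\bL_i)-\bm h(\bL_{i-1})
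$$
are martingale differences, and
\begin{equation}\label{eq:decomposition}
\bm S_n=\sum_{i=1}^n\bm D_i+\bm h(\bL_0)-\bm h(\bL_n).
\end{equation}
The martingale difference $(\bm D_i,\bm W_i)$ is a fixed function of $\omega_i$.
Since $\gamma\ge3$, Theorem \ref{thm:recurrent} shows that
$\bm\Sigma=\Ex_\pi(\bm D_1,\bm W_1)^{\otimes2}$ is finite.

Under $\Prob_\pi$, $(\Pi\bm D_1,\bm W_1)$ has the law of $(\bm D_1,\bm W_1)$,
and $\sum_tD_1^{(t)}=0$. So $\Ex_\pi[D_1^{(t)}W_1^{(s)}]$ does not depend on
$t$, and must vanish. Likewise, $\Ex_\pi\bm D_1^{\otimes2}$ has equal diagonal
entries, equal off-diagonal entries and zero row sums. Hence $\bm\Sigma$ has the
form \eqref{eq:Sigma}, with
$$
\vec\sigma_Z^2=\frac{\Ex_\pi\|\bm D_1\|^2}{T(T-1)} .
$$

{\sl Step 2. Proof of (i) and (ii).} By Theorem \ref{thm:bounded} and
\eqref{eq:poisson}, the variables $\|(\bm D_i,\bm W_i)\|^2$ are uniformly
integrable under $\Prob_{\bm 0}$. It follows that
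$\Ex\max_{i\le n}\|(\bm D_i,\bm W_i)\|^2=o(n)$, and that the convergence
$$
\frac1n\sum_{i=1}^n(\bm D_i,\bm W_i)^{\otimes2}\to\bm\Sigma ,
$$
given by \eqref{eq:LLN}, holds in $L^1$ as well. Thus the second moments of
$n^{-1/2}\sum_{i\le n}(\bm D_i,\bm W_i)$ tend to $\bm\Sigma$. By (M1), applied
to each linear combination, its law tends to $N(\bm 0,\bm\Sigma)$. The remainder
in \eqref{eq:decomposition} is bounded in $L^2$, so (i) holds.

The vector $\bm D_1$ for $Z$ is the one for $m(\bm X)$ plus
$(T\bm T_1-\bm 1)(Z_1-m(\bm X_1))$. The first summand is a function of
$(\bL_0,\bm T_1,\bm X_1)$, and the second has conditional mean zero given these
variables. So the two are orthogonal. Since $\|T\bm T_1-\bm 1\|^2=T(T-1)$, we
obtain (ii).

{\sl Step 3. Proof of (iii).} The event in (iii) is shift-invariant, so by
\eqref{eq:zeroone} we may work under $\Prob_\pi$. There (M2) applies to each
coordinate of $\bm D_i+\bm W_i$. The vectors $\bm h(\bL_n)$ are identically
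distributed and square integrable, so they are $O(\sqrt n)$ a.s.\ by the
Borel--Cantelli lemma. Now (iii) follows from \eqref{eq:decomposition}.

{\sl Step 4. Proof of (iv).} By orthogonal projection in $L^2$, write
$Z=\langle\bm x_0,\bphi(\bm X)\rangle+Z^\perp$ with
$\Ex[Z^\perp\bphi(\bm X)]=\bm 0$. Then
\begin{equation}\label{eq:projection}
\bm S_n(Z)=\bm S_n(Z^\perp)
+T\big(\langle\bm x_0,\bL_n^{(t)}-\bL_0^{(t)}\rangle\big)_{t=1}^T .
\end{equation}
If $Z^\perp=0$ a.s., then $\bm S_n(Z)$ is bounded in $L^2$ by Theorem
\ref{thm:bounded}, and $\vec\sigma_Z=0$ by (i).

Conversely, let $\vec\sigma_Z=0$. Then all $\bm D_i$ vanish $\Prob_\pi$-a.s.,
and hence $\Prob_{\bl}$-a.s.\ for some $\bl\in G$, which we fix. By
\eqref{eq:poisson}, \eqref{eq:decomposition} and \eqref{eq:projection}, there is
a constant $C_0>0$ such that, for every $n$,
\begin{equation}\label{eq:cone}
\|\bm S_n(Z^\perp)\|\le C_0\big(1+\|\bL_n-\bl\|\big)
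\end{equation}
holds $\Prob_{\bl}$-a.s. By \eqref{eq:CR}, it also holds $\PCR_{\bl}$-a.s.

Under $\PCR_{\bl}$, the assignments are uniform and independent of the
covariates. So $(\bm S_n(Z^\perp),\bL_n-\bl)$ is a sum of $n$ i.i.d.\ centered,
square integrable vectors. Its two parts are uncorrelated, because
$\Ex[Z^\perp\bphi(\bm X)]=\bm 0$. Divided by $\sqrt n$, it therefore converges
in distribution to a pair $(\bm\eta_1,\bm\eta_2)$ of \emph{independent} centered
Gaussian vectors. By \eqref{eq:cone}, $\|\bm\eta_1\|\le C_0\|\bm\eta_2\|$ a.s.
Hence
$$
\Prob(\|\bm\eta_1\|>C_0\epsilon)\,\Prob(\|\bm\eta_2\|\le\epsilon)=0
\quad\text{for every }\epsilon>0 .
$$
The second factor is positive, so $\bm\eta_1=\bm 0$ a.s. Since
$\Ex\|\bm\eta_1\|^2=T(T-1)\Ex(Z^\perp)^2$, we conclude that
$Z=\langle\bm x_0,\bphi(\bm X)\rangle$ a.s.
\end{proof}

\end{document}
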